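\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Slicing a 2-sphere along circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Riemannian sphere with holes $\Sigma$ carries a Morse function, locally constant on the boundary, whose fibers have length at most $\frac52\sqrt{\pi\,Area(\Sigma)}+length(\partial\Sigma)$. The constant $\frac52\sqrt\pi<4.44$ replaces the constants $52$ of Liokumovich and $32.6$ of Allais. We also prove that a Riemannian 2-sphere of area $1$ contains a closed geodesic of length at most $2\sqrt\pi<3.55$, improving Rotman's bound $4\sqrt2$, and a simple closed curve of length at most $2.18$ with at least a third of the area on each side.
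\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a smooth Riemannian 2-sphere, and $|X|$ stands for the area of a surface $X$ or the length of a curve $X$. We ask how short the curves in a slicing of $M$ can be made when only $|M|$ is known.

The simplest form of the question concerns a single curve. Papasoglu \cite{P} found a simple closed curve of length at most $2\sqrt{3|M|}+\epsilon$ with a quarter or more of the area on each side. Liokumovich \cite{L} raised a quarter to a third, using a curve of length at most $26\sqrt{|M|}$. Spheres with three long thin legs show that a third is the limit. Balacheff \cite{B} then lowered $26$ to $7.6$.

\begin{theorem}\label{third}
Some simple closed curve of length $\le 2.18\sqrt{|M|}$ cuts $M$ into two discs, each of area $\ge\frac13|M|$.
\end{theorem}

As in \cite{L}, this follows from a slicing of $M$ parametrized by a tree.

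\begin{theorem}\label{tree}
There is a map from $M$ to a trivalent tree whose fibers are points, simple closed curves and $\theta$-graphs of length $\le3.26\sqrt{|M|}$. Every simple closed curve contained in a fiber has length $\le 2.18\sqrt{|M|}$.
\end{theorem}

The earlier constants for the length of the fibers were $34$ \cite{G}, $26$ \cite{L} and $7.6$ \cite{B}.

Our main result concerns slicings parametrized by an interval. Here a fiber may have many components, and all of them are counted. Balacheff and Sabourau \cite{BS} proved that $M$ can be swept out by 1-cycles of length $\le10^8\sqrt{|M|}$. The main theorem of \cite{L} gives a Morse function with fibers of length $\le52\sqrt{|M|}$. Allais \cite{A} lowered this constant to $26\sqrt{\pi/2}\approx32.6$, the best value we know of.

\begin{theorem}\label{morse}
$M$ carries a Morse function all of whose fibers have length at most
$$\tfrac52\sqrt{\pi|M|}<4.44\sqrt{|M|}.$$
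\end{theorem}

The version for spheres with holes is Theorem \ref{morse1} in Section 4.

Croke \cite{C} was the first to bound the length of the shortest closed geodesic on $M$ in terms of the area. The best bound known to us is $4\sqrt{2|M|}\approx5.66\sqrt{|M|}$, due to Rotman \cite{R}. Theorem \ref{morse} already improves on it, and a separate argument gives more.

\begin{theorem}\label{geodesic}
$M$ contains a non-constant closed geodesic of length at most
$$2\sqrt{\pi|M|}<3.55\sqrt{|M|}.$$
\end{theorem}

By the argument of \'Alvarez Paiva, Balacheff and Tzanev \cite{ABT}, if a constant $C$ is valid in Theorem \ref{morse}, then every Finsler 2-sphere of Holmes--Thompson area $A$ has a closed geodesic of length $\le C\sqrt{3\pi A}$. This comparison led to the constants $160$ in \cite{L} and $31.1$ in \cite{B}. We obtain the following.

\begin{corollary}
A Finsler 2-sphere of Holmes--Thompson area $A$, reversible or not, has a closed geodesic of length $\le13.7\sqrt A$.
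\end{corollary}

We do not reach the optimal constants in these theorems. The round sphere shows that the constant in Theorem \ref{third} is at least $\sqrt{8\pi/9}\approx1.67$. Smoothings of the doubled equilateral triangle \cite{C} show that the constants in Theorems \ref{morse} and \ref{geodesic} are at least $12^{1/4}\approx1.86$. It is natural to expect that $12^{1/4}$ is the true value in both. For Theorem \ref{geodesic} this is the Calabi--Croke conjecture, which we leave open. The version of Theorem \ref{tree} for discs, Theorem \ref{tree1}, does have a sharp constant.

Here is where the constant in Theorem \ref{morse} comes from. As in \cite{L}, we cut $M$ repeatedly into smaller pieces, but we make two changes. First, we cut along circles of the uniformized sphere. The main technical result, Proposition \ref{cut}, says that every piece, whatever its topology, can be cut almost as efficiently as a round sphere of the same area. Second, after each cut we are free to choose which of the two parts is swept first. With the right choice the cut is paid for in full at only one moment of the sweepout, and its cost falls off linearly on both sides of that moment. The costs then add up to a profile in the area variable, which we dominate by a parabola. Theorem \ref{geodesic} comes from Helly's theorem, which yields four discs with short boundaries that cover $M$.

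Several of the tools are borrowed. Normalizing by a M\"obius transformation goes back to Hersch \cite{H}. Combined with averaging over great circles, it is the basis of the separator theorems of \cite{MTTV,ST}. Conformal methods were applied to sweepouts in \cite{GL}. The shortcut argument of Section 3 is modelled on arguments for planar graphs in \cite{AST,FT}, and Pu's inequality was used to find shortcuts in \cite{A}. The uncrossing argument in Section 5 is that of Bienstock and Seymour \cite{BiS}.

\section{Subdivision by circles}

Identify $M$ conformally with the unit sphere $S^2\subset\mathbb R^3$, so that its metric is $\lambda^2$ times the round one. A \emph{circle} is a plane section of $S^2$, and a \emph{round disc} is a component of the complement of a circle. These notions do not depend on the identification. Lengths and areas always refer to the metric of $M$.

Let $\sigma$ be the rotation invariant probability measure on $S^2$. For $n\in S^2$ let $C_n=\{x\cdot n=0\}$ and $H_n=\{x\cdot n>0\}$. Given a Borel set $U\subset M$ of positive area, put $\rho=\sqrt{4\pi/|U|}\,\lambda\,1_U$. Then $\int\rho^2\,d\sigma=1$. A uniformly random point of a random great circle has distribution $\sigma$, so
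\begin{equation}\label{average}
\int|C_n\cap U|\,d\sigma(n)=2\pi\int_U\lambda\,d\sigma=\sqrt{\pi|U|}\int\rho\,d\sigma\le\sqrt{\pi|U|}.
\end{equation}
This holds for every choice of the conformal identification.

\begin{lemma}\label{four}
Let $\mathcal D$ be a family of round discs which covers $M$ and is open in the space of all round discs. Suppose that every circle of length $\le\sqrt{\pi|M|}$ bounds a disc of $\mathcal D$. Then four discs of $\mathcal D$ cover $M$.
\end{lemma}

\begin{proof}
Each round disc $D$ is the intersection of $S^2$ with an open half-space $\widehat D$. Let $o$ be a point of the open unit ball. Some projective automorphism of the ball takes $o$ to the origin, and it acts on $S^2$ as a M\"obius transformation. By \eqref{average}, some plane through $o$ therefore cuts out a circle of length $\le\sqrt{\pi|M|}$. This circle bounds a disc of $\mathcal D$. Enlarging that disc slightly, we find $D\in\mathcal D$ with $o\in\widehat D$.

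Thus the half-spaces $\widehat D$, $D\in\mathcal D$, cover the closed ball. Their complements in the closed ball are compact convex sets with empty intersection. By Helly's theorem, four of these sets already have empty intersection.
\end{proof}

The next statement is a Riemannian form of the separator theorem of \cite{ST}.

\begin{corollary}\label{quarter}
Some circle of length $\le\sqrt{\pi|M|}$ cuts $M$ into two discs of area $\ge\frac14|M|$.
\end{corollary}

\begin{proof}
Otherwise Lemma \ref{four} applies to the round discs of area $<\frac14|M|$, and four such discs cannot cover $M$.
\end{proof}

For Theorem \ref{morse} we need a cut which is either well balanced or correspondingly shorter. Put
$$\kappa=\tfrac{17}{8}.$$

\begin{proposition}\label{cut}
Let $U\subset M$ be a Borel set of positive area. There is a set of round discs $D$, of positive measure in the space of round discs of some family $\{H_n\}_{n\in S^2}$, for which $v=|U\cap D|/|U|$ satisfies
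$$\min(v,1-v)\ge10^{-4}\qquad\text{and}\qquad|\partial D\cap U|\le\kappa\min(v,1-v)\sqrt{\pi|U|}.$$
\end{proposition}

In particular the Cheeger constant of $M$ is at most $\frac{17}8\sqrt{\pi/|M|}$. For the round sphere it equals $2\sqrt{\pi/|M|}$.

\begin{proof}
The measure $\rho^2\sigma$ has no atoms. By Hersch's lemma \cite{H} we may choose the conformal identification so that $\int x\,\rho^2\,d\sigma=0$. Let
$$v(n)=\int_{H_n}\rho^2\,d\sigma=\frac{|U\cap H_n|}{|U|},\qquad b(n)=v(n)-\tfrac12 .$$
Because of the normalization,
$$b(n)=\int k(x\cdot n)\rho^2(x)\,d\sigma(x),\qquad\text{where }k(z)=\tfrac12\operatorname{sgn}z-\tfrac34z.$$
Define $g(x)=\int k(x\cdot n)\operatorname{sgn}b(n)\,d\sigma(n)$, so that $\int|b|\,d\sigma=\int g\rho^2\,d\sigma$. The function $g$ is odd, and we claim that
\begin{equation}\label{gbounds}
|g|\le\tfrac5{24},\qquad\int g^2\,d\sigma\le\tfrac1{256}.
\end{equation}

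The first bound holds because $x\cdot n$ is uniformly distributed on $[-1,1]$ and $\int_0^1|k|=\frac5{24}$. For the second we use the Funk--Hecke formula. The operator with kernel $k(x\cdot n)$ acts on spherical harmonics of degree $j$ as multiplication by $\frac12\int_{-1}^1kP_j$, where $P_j$ is the Legendre polynomial. This number vanishes for even $j$ and for $j=1$. For odd $j\ge3$ its absolute value is
$$\frac12\Big|\int_0^1P_j\Big|=\frac{|P_{j-1}(0)|+|P_{j+1}(0)|}{2(2j+1)},$$
which decreases with $j$ and equals $\frac1{16}$ for $j=3$. So the operator has norm $\frac1{16}$ on $L^2(\sigma)$, and \eqref{gbounds} follows.

Let $\beta=\frac58$. Then $\kappa|g|\le\frac{85}{192}<\beta$, so at every point
$$\rho\le(\beta-\kappa g)\rho^2+\frac1{4(\beta-\kappa g)}.$$
We integrate this, using first that $g$ is odd and then \eqref{gbounds}:
\begin{align*}
\int\rho\,d\sigma+\kappa\int|b|\,d\sigma
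&\le\beta+\frac14\int\frac{\beta}{\beta^2-\kappa^2g^2}\,d\sigma\\
&=\beta+\frac1{4\beta}\Big(1+\int\frac{\kappa^2g^2}{\beta^2-\kappa^2g^2}\,d\sigma\Big)\\
&\le\frac58+\frac25\Big(1+\frac{2601}{28700}\Big)<1.0613<\frac\kappa2-10^{-3}.
\end{align*}
Since $\min(v,1-v)=\frac12-|b|$, this and \eqref{average} give
$$\int\Big(\frac{|C_n\cap U|}{\sqrt{\pi|U|}}+10^{-3}-\kappa\min\big(v(n),1-v(n)\big)\Big)\,d\sigma(n)<0 .$$
The integrand is negative on a set of $n$ of positive $\sigma$-measure. For these $n$ the disc $D=H_n$ satisfies both inequalities.
\end{proof}

\section{$T$-maps}

We use the following notion from \cite{L}.

\begin{definition}
A $T$-map on a disc or a sphere is a continuous map onto a finite trivalent tree with the following fibers: a simple closed curve over each interior point of an edge, a $\theta$-graph over each trivalent vertex, and a point over each terminal vertex. For a disc, one terminal vertex is exceptional, and its fiber is the boundary.
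\end{definition}

\begin{theorem}\label{tree1}
Let $D_0$ be a smooth Riemannian disc and let
$$L>\max\big(|\partial D_0|,\sqrt{2\pi|D_0|}\big).$$
Then $D_0$ has a $T$-map such that every simple closed curve contained in a fiber has length $<L$. The constant $\sqrt{2\pi}$ cannot be lowered.
\end{theorem}

We need two known results. The first is a consequence of Pu's inequality \cite{Pu}, see \cite[\S5.5]{Gro}. If the distance between any two boundary points of a Riemannian disc $D$ equals their distance along the boundary, then $|D|\ge|\partial D|^2/2\pi$. By approximation this also holds for continuous, piecewise smooth metrics. The second follows from \cite[Theorem 1.1]{B}: every Riemannian disc $D$ has a $T$-map with fibers of length $\le|\partial D|+9\sqrt{|D|}$. We apply it only to small discs.

A \emph{chord} of a disc is a smooth embedded arc which meets the boundary exactly at its endpoints, and does so transversally.

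\begin{lemma}\label{shortcut}
For all $L,\eta>0$ there is $\delta>0$ with the following property. If $|\partial D|\le L$ and $|D|\le|\partial D|^2/2\pi-\eta$, then some chord cuts $D$ into two discs of perimeter $<|\partial D|-\delta$.
\end{lemma}

\begin{proof}
Choose $w>0$ with $Lw<\eta$ and put $\delta=2\sqrt{w^2+L^2/4}-L$. Then $\sqrt{w^2+x^2}\ge x+\delta/2$ for $0\le x\le L/2$. Write $d_D$ for the distance in $D$ and $d_\partial$ for the distance along $\partial D$.

Suppose that $d_D\ge d_\partial-\delta$ on $\partial D$, and attach the cylinder $\partial D\times[0,w]$ to $D$. Consider a path between points $p,q$ of the new boundary. If it stays in the cylinder, its length is at least $d_\partial(p,q)$. Otherwise let $p',q'$ be its first and last points on $\partial D$. The projection of the cylinder to $\partial D$ does not increase lengths, so the length of the path is at least
$$\big(d_\partial(p,p')+\tfrac\delta2\big)+d_D(p',q')+\big(d_\partial(q',q)+\tfrac\delta2\big)\ge d_\partial(p,q).$$
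Pu's inequality now gives $|D|+Lw\ge|\partial D|^2/2\pi$, a contradiction.

Hence $d_D(p,q)<d_\partial(p,q)-\delta$ for some $p,q\in\partial D$. A nearly shortest chord from $p$ to $q$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree1}]
Extend the metric of $D_0$ to a closed surface. Choose $0<\eta\le L^2/400$ so that $L_1=\sqrt{2\pi(|D_0|+\eta)}<L$, and let $\delta$ be given by Lemma \ref{shortcut}. Call a disc \emph{small} if its perimeter is $<L/2$ and its area is $<\eta$. By the result of \cite{B} quoted above, a small disc has a $T$-map with fibers of length $<L$.

Choose $r>0$ so small that $5r<\min(L/2,L-L_1)$, that balls of radius $2r$ are almost Euclidean, and that the closed $r$-neighbourhood of every closed curve of length $\le L$ has area $<\eta$. Put
$$\Phi(D)=|D|+\tfrac r{20}|\partial D|,\qquad\gamma=\min\big(\tfrac{r\delta}{20},\tfrac{r^2}4\big).$$
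Let $D\subset D_0$ be a smooth disc of perimeter $<L$ which is not small. We claim that some chord cuts $D$ into two discs of perimeter $<L$, each of which is small or has $\Phi<\Phi(D)-\gamma$.

\textbf{Case 1.} $|D|\le|\partial D|^2/2\pi-\eta$. Take the chord given by Lemma \ref{shortcut}.

\textbf{Case 2.} $|D|>|\partial D|^2/2\pi-\eta$. Then $|\partial D|<L_1$. Also $|D|\ge\eta$, because $D$ is not small and $|\partial D|\ge L/2$ would imply $|D|>L^2/8\pi-\eta>\eta$. So $D$ contains a point $x$ at distance exactly $r$ from $\partial D$. Take a chord which follows a shortest segment from $\partial D$ to the metric circle of radius $r/2$ about $x$, goes around that circle, and returns next to the segment. It cuts off a small disc of perimeter $<5r$ and area $>r^2/2$. The other disc has perimeter $<|\partial D|+5r<L$, and its value of $\Phi$ is less than $\Phi(D)-r^2/4$. This proves the claim.

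The chord and $\partial D$ form a $\theta$-graph whose three cycles have length $<L$. Push this graph slightly into the interior of $D$. Next to each of its cycles take a thin annulus, foliated by simple closed curves of length $<L$. The outer annulus extends to $\partial D$. The other two are bounded by smooth discs $D_1,D_2$, and these still satisfy the strict inequalities of the claim. Collapsing the leaves and the $\theta$-graph maps the part of $D$ outside $D_1\cup D_2$ to a tripod. So suitable $T$-maps on $D_1$ and $D_2$ extend to one on $D$. The existence statement follows by induction on $\lceil\Phi(D)/\gamma\rceil$.

We prove that the constant is sharp after recording one observation. Given a $T$-map of a sphere, push the area measure forward to the tree. The resulting measure has no atoms, and there is a point of the tree whose removal leaves components with at most half of the total mass each. We call the fiber over this point a \emph{median fiber}. It cuts the sphere into two or three discs, each with at most half of the area.

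Now let $D_0$ be a cap in the round unit sphere, slightly larger than a hemisphere. Then $|\partial D_0|<2\pi$, and $\sqrt{2\pi|D_0|}$ is as close to $2\pi$ as we like. Suppose that $D_0$ has a $T$-map as in the theorem with $L=2\pi$. Extend it to the sphere by parallel circles. A closed curve shorter than $2\pi$ lies in an open hemisphere, and hence so does each of the closed discs cut out by a median fiber. But by the Lusternik--Schnirelmann theorem, one of any three closed sets covering $S^2$ contains a pair of antipodal points. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tree} and \ref{third}]
Corollary \ref{quarter} cuts $M$ into two discs of area $\le\frac34|M|$ and perimeter $\le\sqrt{\pi|M|}$. Apply Theorem \ref{tree1} to both, with $L=2.171\sqrt{|M|}>\sqrt{3\pi|M|/2}$, and join the two trees. The length of a $\theta$-graph is half the sum of the lengths of its three cycles. So every fiber is shorter than $\frac32L<3.26\sqrt{|M|}$, which proves Theorem \ref{tree}.

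The largest disc cut out by a median fiber has area between $\frac13|M|$ and $\frac12|M|$. Its boundary is the curve required in Theorem \ref{third}.
\end{proof}

\section{Morse function}

Theorem \ref{morse} is the case of empty boundary in the following result.

\begin{theorem}\label{morse1}
Let $\Sigma$ be a compact Riemannian surface diffeomorphic to a sphere with $k\ge0$ holes. Divide its boundary components arbitrarily into two groups $\partial_-$ and $\partial_+$. There is a Morse function $f:\Sigma\to[0,1]$, equal to $0$ on $\partial_-$ and to $1$ on $\partial_+$, whose fibers have length at most
$$\max(|\partial_-|,|\partial_+|)+\tfrac52\sqrt{\pi|\Sigma|}.$$
\end{theorem}

By a \emph{region} in $M$ we mean a union of closed faces of a finite graph with smooth edges. Set operations on regions are understood up to their boundaries. Each new curve will be chosen in general position with respect to those already drawn, so that all the sets we construct are regions. Write $P(E)=|\partial E|$.

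\begin{lemma}\label{split}
Let $S\subset T$ be regions. Suppose that $T\setminus S$ is divided into regions $U_1,U_2$ whose common boundary has length $c$. Then
$$P(S\cup U_1)+P(S\cup U_2)=P(S)+P(T)+2c.$$
\end{lemma}

\begin{proof}
An edge between $U_1$ and $U_2$, or between $S$ and $M\setminus T$, is counted twice on each side. An edge between some $U_j$ and either $S$ or $M\setminus T$ is counted once on each side. No other edge is counted.
\end{proof}

Define
$$\varphi(t)=1.87+2.5\,t(1-t),\qquad0\le t\le1.$$
Then $\varphi(t)=\varphi(1-t)\le2.495$.

\begin{lemma}\label{parabola}
For $0<v<1$ and $0\le\tau\le1$,
$$\kappa\min(v,1-v)\,\tau+\sqrt v\,\varphi(\tau)\le\varphi(v\tau).$$
\end{lemma}

\begin{proof}
Put $p=\sqrt v$ and $q=1+p+p^2$. By the inequality of arithmetic and geometric means,
\begin{align*}
\varphi(v\tau)-p\,\varphi(\tau)&=(1-p)\big(1.87-2.5p\tau+2.5pq\tau^2\big)\\
&\ge(1-p)\big(\sqrt{18.7pq}-2.5p\big)\tau .
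\end{align*}
It is therefore enough to show that
$$F(p)=\frac1{pq}\Big(\kappa\frac{\min(p^2,1-p^2)}{1-p}+2.5p\Big)^2\le18.7.$$
For $p\le1/\sqrt2$ we have $F(p)=\frac pq\big(\frac{\kappa p}{1-p}+2.5\big)^2$, a product of increasing functions. For $p\ge1/\sqrt2$ we have $F(p)=(17+37p)^2/(64pq)$, and
$$\frac{pF'(p)}{F(p)}=\frac{74p}{17+37p}-\frac{1+2p+3p^2}{q}<0,$$
since the first fraction is less than $\frac32$ and the second is greater than $\frac32$. Hence the maximum of $F$ is $F(1/\sqrt2)=18.65\ldots$
\end{proof}

\begin{proposition}\label{chain}
Let $S\subset T$ be regions with $a=|T\setminus S|>0$, and let $\delta>0$. There are regions $S=E_0\subset\dots\subset E_m=T$ with $|E_i\setminus E_{i-1}|\le\delta$ and
\begin{equation}\label{profile}
P(E_i)\le(1-t_i)P(S)+t_iP(T)+\sqrt{\pi a}\,\varphi(t_i),\qquad t_i=\frac{|E_i\setminus S|}a .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on the least $j\ge0$ with $(1-10^{-4})^ja\le\delta$. For $j=0$ take the chain $S\subset T$.

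For $j>0$ apply Proposition \ref{cut} to $U=T\setminus S$. By Sard's theorem we may take the circle in general position. It divides $U$ into regions $U_1,U_2$ of areas $v_1a,v_2a\le(1-10^{-4})a$. Their common boundary has length
$$c\le\kappa\min(v_1,v_2)\sqrt{\pi a}.$$
By Lemma \ref{split}, the two numbers
$$P(S\cup U_i)-\big((1-v_i)P(S)+v_iP(T)+c\big),\qquad i=1,2,$$
add up to zero. Choose $i$ for which this number is $\le0$, and put $E=S\cup U_i$ and $v=v_i$. Apply the inductive assumption to the pairs $S\subset E$ and $E\subset T$, and concatenate the two chains.

Let $X$ be a member of the first chain, with $|X\setminus S|=\tau va$, and put $t=v\tau$. Then
\begin{align*}
P(X)&\le(1-\tau)P(S)+\tau P(E)+\sqrt{\pi va}\,\varphi(\tau)\\
&\le(1-t)P(S)+tP(T)+\tau c+\sqrt{\pi va}\,\varphi(\tau),
\end{align*}
and \eqref{profile} follows from Lemma \ref{parabola}. If $X$ is a member of the second chain, write $|T\setminus X|=\tau(1-v)a$. The same computation applies with $S$ and $T$ interchanged and with $1-v$, $1-t$ in place of $v$, $t$.
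\end{proof}

It remains to turn a chain with small steps into a Morse function. We use \cite[Lemma 12]{L} in the following form. A smooth disc $D\subset M$ of sufficiently small perimeter and diameter is diffeomorphic to the standard disc in such a way that the concentric circles have length $\le2|\partial D|$.

\begin{lemma}\label{smoothing}
For every $\epsilon>0$ there is $\delta>0$, depending only on $M$ and $\epsilon$, with the following property. Let $S=E_0\subset\dots\subset E_m=T$ be regions with $P(E_i)\le W$ and $|E_i\setminus E_{i-1}|\le\delta$. Suppose that $\partial S$ and $\partial T$ are smooth and disjoint, possibly empty. Then there is a Morse function $\overline{T\setminus S}\to[0,1]$, equal to $0$ on $\partial S$ and to $1$ on $\partial T$, with fibers of length $\le W+\epsilon$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We refine the chain until each step adds a single small face.

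Let $\Gamma_j$ be the radial projection to $S^2$ of the grid which divides the surface of a cube into $6\cdot4^j$ equal squares. A cell of $\Gamma_{j+1}$ is obtained from a cell of $\Gamma_j$ by two successive halvings. These are along arcs of length $\le C2^{-j}$, where $C$ depends only on $M$ and works for all rotations of the grids. Fix $j_0$ with $4C2^{-j_0}<\epsilon/4$.

Let $U=E_i\setminus E_{i-1}$. The average of $|R(\Gamma_{j_0})\cap U|$ over rotations $R$ is at most $C'|U|$, where $C'$ depends only on $M$ and $j_0$. Choose $\delta$ with $C'\delta<\epsilon/4$. We can then rotate the grids so that $|\Gamma_{j_0}\cap U|<\epsilon/4$ and every $\Gamma_j$ is in general position with respect to $\partial U$.

By Lemma \ref{split}, whenever a step of a chain is divided in two by a cut of length $c$, one of the two orders inserts a region whose perimeter exceeds the larger of the two adjacent perimeters by at most $c$. Use this to split $U$ along $\Gamma_{j_0}$, one cell at a time, and then to halve the cells repeatedly down to some level $j$. The cuts which lead to any one piece have total length at most $|\Gamma_{j_0}\cap U|+4C2^{-j_0}$. So all the inserted regions have perimeter $\le W+\epsilon/2$, however large $j$ is.

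For large $j$ the graph $\partial U\cup\Gamma_j$ is connected, so its faces are open discs. Moreover, the intersections of $U$ with the cells of $\Gamma_j$ have arbitrarily small diameter and perimeter. Make these perimeters less than $\epsilon/20$, and small enough for the lemma of \cite{L} quoted above. Add the faces within each cell one at a time, in any order.

Doing this for every $i$, we obtain a cell decomposition of $\overline{T\setminus S}$ and an ordering of its faces. Each face has perimeter $<\epsilon/20$, and the union of $S$ with any initial segment of faces has perimeter $\le W+\epsilon/2+\epsilon/20$.

\textbf{Step 2.} We build the function from the corresponding handle decomposition.

Starting from $S$, add for each face in turn its new vertices, then its new edges, and then the face itself. Take very thin smooth regular neighbourhoods $X_0,X_1,\dots,X_l$ of the resulting sets, each contained in the interior of the next. Since at any time the edges of only one unfinished face have been added, we can arrange that
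$$|\partial X_i|<W+\epsilon/2+4\epsilon/20.$$

Away from the new cell, $X_i\setminus X_{i-1}$ is a thin collar, which we foliate by curves parallel to $\partial X_{i-1}$. Near the new cell we use one non-degenerate critical point. For a vertex, a tiny disc grows out of a minimum. For an edge, two thin fingers grow along it and meet in a saddle. For a face, the component of $\partial X_{i-1}$ inside the face shrinks to a maximum through curves at most twice as long. If the neighbourhoods are thin enough, every level set has length at most $|\partial X_{i-1}|+3\epsilon/20$.

These functions fit together into a Morse function on $\overline{X_l\setminus X_0}$ with fibers shorter than $W+0.85\epsilon$. As $\partial S$ and $\partial T$ are smooth and disjoint, this surface is carried onto $\overline{T\setminus S}$ by a diffeomorphism which is as $C^1$-close to the identity as we wish. This gives the required function.
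\end{proof}

\begin{proof}[Proof of Theorem \ref{morse1}]
Fill in the holes of $\Sigma$ and extend the metric arbitrarily, to obtain a Riemannian sphere $M$. Let $S$ be the union of the discs attached along $\partial_-$, and let $T=S\cup\Sigma$. Then $P(S)=|\partial_-|$, $P(T)=|\partial_+|$ and $|T\setminus S|=|\Sigma|$. Take $\delta$ from Lemma \ref{smoothing} with $\epsilon=0.005\sqrt{\pi|\Sigma|}$. Proposition \ref{chain} gives a chain with steps of area $\le\delta$ and perimeters at most
$$\max(|\partial_-|,|\partial_+|)+2.495\sqrt{\pi|\Sigma|}.$$
Lemma \ref{smoothing} completes the proof.
\end{proof}

\section{Closed geodesics}

We rely on two further results.

First, if $M$ has a Morse function with fibers of length $\le W$, then it has a non-constant closed geodesic of length $\le W$. Indeed, the fibers form a sweepout, so the first min-max width of $M$ is at most $W$. This width is a sum of lengths of closed geodesics \cite[Theorem 1.2]{CM}. For the sphere the result goes back to \cite{CC}.

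Second, by Grayson's theorem \cite{Gra}, the curve shortening flow moves a smooth simple closed curve in $M$ through simple closed curves of non-increasing length. The curves either shrink to a point or subconverge to a non-constant closed geodesic.

\begin{proposition}\label{nogeodesic}
Let $\ell=\sqrt{\pi|M|}$, and suppose that $M$ has no non-constant closed geodesic of length $\le\ell$. Then for every $\epsilon>0$ there is a Morse function on $M$ with fibers of length $\le2\ell+3\epsilon$.
\end{proposition}

\begin{proof}
Let $\delta$ be given by Lemma \ref{smoothing}. Call a round disc \emph{light} if it can be joined to a disc of area $<\delta$ by an isotopy through smooth discs of perimeter $<\ell+\epsilon$. The light discs form an open family, and they cover $M$. By Grayson's theorem every circle of length $\le\ell$ bounds a light disc. So Lemma \ref{four} gives light discs $D_1,\dots,D_4$ which cover $M$.

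Sampling the isotopies, we obtain sequences $\emptyset=D_i^0,D_i^1,\dots,D_i^n=D_i$ whose terms have perimeter $<\ell+\epsilon$. Consecutive terms differ by sets of area $<\delta$. After a small perturbation all the boundaries are in general position, and the four discs still cover $M$. Let $\Gamma$ be the union of these boundaries. Write the following four sequences one after another:
$$\big(D_1^j\big)_{j=0}^{n},\qquad\big(D_1\cup D_2^j\big)_{j=0}^{n},\qquad\big(M\setminus(D_3\cup D_4^{n-j})\big)_{j=0}^{n},\qquad\big(M\setminus D_3^{n-j}\big)_{j=0}^{n}.$$
Since $M\setminus(D_3\cup D_4)\subset D_1\cup D_2$, the result is a sequence $X_0,\dots,X_m$ of unions of faces of $\Gamma$ with
\begin{equation}\label{crusade}
X_0=\emptyset,\quad X_m=M,\quad P(X_i)\le2\ell+2\epsilon,\quad|X_i\setminus X_{i-1}|\le\delta .
\end{equation}

We make this sequence increasing, following \cite{BiS}. There are finitely many sequences $X_0,\dots,X_m$ of unions of faces of $\Gamma$ which satisfy \eqref{crusade}. Choose one which minimizes $\sum P(X_i)$ and, subject to that, minimizes $\sum|X_i|$.

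Let $1<i<m$. Replacing $X_i$ by $X_{i-1}\cup X_i$ preserves the last condition in \eqref{crusade}. By minimality, therefore, $P(X_{i-1}\cup X_i)\ge P(X_i)$. Lemma \ref{split}, with $S=X_{i-1}\cap X_i$ and $T=X_{i-1}\cup X_i$, then gives
$$P(X_{i-1}\cap X_i)\le P(X_{i-1}).$$
Hence replacing $X_{i-1}$ by $X_{i-1}\cap X_i$ preserves all of \eqref{crusade} and does not increase $\sum P(X_i)$. By minimality it cannot decrease the area, so $X_{i-1}\subset X_i$. For $i=1$ and $i=m$ this inclusion is trivial. The sequence is thus increasing, and Lemma \ref{smoothing} gives the Morse function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{geodesic}]
If $M$ has a non-constant closed geodesic of length $\le\ell$, we are done. Otherwise Proposition \ref{nogeodesic} gives, for every $\epsilon>0$, a non-constant closed geodesic of length $\le2\ell+3\epsilon$. These lengths are bounded below by the injectivity radius of $M$. As $\epsilon\to0$, a subsequence converges to a non-constant closed geodesic of length $\le2\ell$.
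\end{proof}

\end{document}
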